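\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\def\real{\mathbb{R}}
\def\E{\mathbb{E}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Maximal functions of log-concave and radial measures]{The sharp exponential bound for maximal functions of log-concave and rotation-invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_\mu$ be the centred maximal operator over Euclidean balls defined by a measure $\mu$ in $\real^n$. Its weak $L^1(\mu)$ norm is known to grow exponentially with $n$ for many natural measures. We prove that this norm is at most $Cn^5(2/\sqrt3)^n$ whenever $\mu$ is log-concave or rotation invariant. The base $2/\sqrt3$ is best possible in both classes, and for rotation-invariant measures the best base in $L^p(\mu)$ is $(2/\sqrt3)^{1/p}$ for every finite $p$. We also extend the $n\log n$ theorem of Stein and Str\"omberg to all log-concave measures: for the balls of any norm, the weak $L^1(\mu)$ norm of $M_\mu$ is at most $Cn\log n$ times the largest $L^1(\mu)$ norm of a single averaging operator. As an application, we find the exact rate of growth in every $L^p$ for the powers of any log-concave probability measure on the line.
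\end{abstract}

\maketitle

\section{Introduction}

Fix a norm $\|\cdot\|$ in $\real^n$, with closed balls $B(x,r)$, and a nonzero Radon measure $\mu$. For $x$ in the support of $\mu$, set
\[
A_rf(x)=\frac1{\mu(B(x,r))}\int_{B(x,r)}f\,d\mu,\qquad M_\mu f(x)=\sup_{r>0}A_r|f|(x).
\]
Let $c_{\mu,p}$ and $C_{\mu,p}$ be the least constants for which
\begin{align*}
\lambda\,\mu(\{M_\mu f>\lambda\})^{1/p}&\le c_{\mu,p}\|f\|_{L^p(\mu)},&&1\le p<\infty,\\
\|M_\mu f\|_{L^p(\mu)}&\le C_{\mu,p}\|f\|_{L^p(\mu)},&&1<p<\infty,
\end{align*}
hold for all $f$ and all $\lambda>0$. The Besicovitch covering theorem shows that they are finite, and that $c_{\mu,1}\le C^n$. Our subject is their true size when $n$ is large.

For Lebesgue measure, the exponential bound is far from the truth. E.M. Stein \cite{Stein} proved that $C_{\mu,p}$ is bounded in $n$ for Euclidean balls, and J. Bourgain \cite{Bourgain} and A. Carbery \cite{Carbery} did the same for all norms when $p>3/2$. At the endpoint, Stein and J.O. Str\"omberg \cite{SS} obtained $c_{\mu,1}\le Cn\log n$ for all norms and $c_{\mu,1}\le Cn$ for the Euclidean one. Recent preprints lower the Euclidean bound to $C\sqrt n\log n$ \cite{SpSt} and to $C\log\log n$ \cite{WYZZZ}. The $n\log n$ theorem was carried over to metric measure spaces by A. Naor and T. Tao \cite{NT}; see also \cite{CSo} and \cite{AldazSS}. These extensions assume doubling or local comparability conditions, which already fail for the Gaussian measure.

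Finite measures behave differently. For Euclidean balls, J.M. Aldaz \cite{Aldaz} showed that $c_{\mu,1}$ grows exponentially when $\mu$ is finite and has a bounded, radially decreasing density. For Lebesgue measure on the unit ball, his test function gives the base $2/\sqrt3=1.1547\ldots$ Exponential lower bounds for $p$ close to $1$ followed in \cite{Criado} and \cite{APL}. Then A. Criado and P. Sj\"ogren \cite{CS} obtained them for all $p<2$ in the case of the unit ball, and for all finite $p$ in the case of the Gaussian measure.

As for upper bounds, Aldaz \cite{AldazKiss} identified the supremum of $c_{\mu,1}$ over all measures with the strict kissing number of the ball. The classical estimates place that number between $(2/\sqrt3)^{n+o(n)}$ and $2^{0.401n+o(n)}\approx1.32^n$; see \cite{JJP} and \cite{KL}. To determine its exponential rate is an old problem of discrete geometry. To our knowledge, the largest possible rate was not known for radial measures or for log-concave measures either.

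In this paper we determine it for both classes: it equals $2/\sqrt3$. No symmetry is assumed in the log-concave case, so the result covers Lebesgue measure on every convex domain and Gaussian measures with every covariance. Two results of independent interest lie behind it. The first is a Stein--Str\"omberg theorem for all log-concave measures and all norms, which says that any exponential growth of $M_\mu$ is already present in the averages over one radius. The second is a sharp $L^1$ inequality for averages with a Gaussian kernel, valid for every measure. The same reduction turns the problem for product measures into a one-dimensional one, and gives the exact rate for all $p$.

Section 2 contains the statements. In Section 3 we fix the notation and prove a localisation lemma. Log-concave measures are treated in Section 4, Gaussian averages and product measures in Section 5, and rotation-invariant measures in Section 6.

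\section{Statements of results}

The letters $C$ and $c$ stand for positive absolute constants, $p'=p/(p-1)$, and $n\ge2$ in all estimates that display the dimension. We call $\mu$ \emph{log-concave} if $d\mu=e^{-V}\chi_\Omega\,dx$, where $\Omega\subset\real^n$ is a nonempty open convex set and $V:\Omega\to\real$ is convex. The measure need not be finite.

Our main result is the following.

\begin{teo}\label{main}
Let $\mu$ be log-concave or rotation invariant, and let the balls be Euclidean. Then
\[
c_{\mu,1}\le Cn^5\Big(\frac2{\sqrt3}\Big)^n.
\]
Consequently, for $1<p<\infty$,
\[
c_{\mu,p}\le (Cn^5)^{1/p}\Big(\frac2{\sqrt3}\Big)^{n/p},\qquad
C_{\mu,p}\le 2\,(Cp'n^5)^{1/p}\Big(\frac2{\sqrt3}\Big)^{n/p}.
\]
\end{teo}

The exponential factors cannot be reduced. The first assertion below is essentially the computation of \cite{Aldaz}.

\begin{prop}\label{lower}
Let the balls be Euclidean. For Lebesgue measure restricted to the unit ball, $c_{\mu,1}\ge e^{-1}(2/\sqrt3)^n$. Moreover, there is a finite measure with a bounded, radially decreasing density such that
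\[
c_{\mu,p}\ge\frac18\Big(\frac2{\sqrt3}\Big)^{n/p},\qquad 1\le p<\infty.
\]
\end{prop}

The log-concave case of Theorem \ref{main} begins with the removal of the supremum over the radii. This can be done for any norm. Write
\[
a_{\mu,p}=\sup_{r>0}\|A_r\|_{L^p(\mu)\to L^p(\mu)}.
\]

\begin{teo}\label{ss}
Let $\mu$ be log-concave and let the norm be arbitrary. Then
\[
c_{\mu,p}\le C\,(n\log n)^{1/p}\,a_{\mu,p},\qquad 1\le p<\infty,
\]
and
\[
a_{\mu,p}\le C_{\mu,p}\le C\,(p'n^2\log n)^{1/p}\,a_{\mu,p},\qquad 1<p<\infty.
\]
\end{teo}

Lebesgue measure has $a_{\mu,1}=1$, so the first inequality contains the theorem of Stein and Str\"omberg.

Next we replace the ball by a smooth kernel. Given $1\le q<\infty$ and $\beta>0$, define
\[
P_\beta f(x)=\frac{\int e^{-\beta\|x-y\|^q}f(y)\,d\mu(y)}{\int e^{-\beta\|x-y\|^q}\,d\mu(y)},\qquad
N_{\mu,p}=\sup_{\beta>0}\|P_\beta\|_{L^p(\mu)\to L^p(\mu)},
\]
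where $P_\beta f(x)=0$ if the denominator is infinite.

\begin{prop}\label{comparison}
Let $\mu$ be log-concave, and let the norm and $q$ be arbitrary. Then $c_{\mu,p}\le Cn^4(1+N_{\mu,p})$ for $1\le p<\infty$, and $N_{\mu,p}\le C_{\mu,p}$ for $1<p<\infty$.
\end{prop}

The number $2/\sqrt3$ enters through the next inequality, in which nothing is assumed about the measure.

\begin{teo}\label{gauss}
Let the norm be Euclidean and $q=2$. For every nonzero Radon measure $\mu$ in $\real^n$ and every $\beta>0$,
\[
\|P_\beta\|_{L^1(\mu)\to L^1(\mu)}\le\Big(\frac2{\sqrt3}\Big)^n.
\]
Equality holds for $d\mu=e^{-\beta|x|^2}dx$.
\end{teo}

For the $\ell^q$ norm and a product measure, $P_\beta$ is a tensor product. This leads to a formula for the rate of growth. It also shows that the failure of dimension-free bounds for all finite $p$, found in \cite{CS} for the Gaussian measure, is shared by all such products, for instance by Lebesgue measure on the cube.

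\begin{teo}\label{product}
Let $\nu$ be a log-concave probability measure on $\real$, let $\mu_n=\nu^{\otimes n}$, and let the balls be those of the $\ell^q$ norm, $1\le q<\infty$. Define $N_{\nu,p}$ on the line with the kernels $e^{-\beta|x-y|^q}$. Then
\[
\lim_{n\to\infty}c_{\mu_n,p}^{1/n}=N_{\nu,p}\quad(1\le p<\infty),\qquad
\lim_{n\to\infty}C_{\mu_n,p}^{1/n}=N_{\nu,p}\quad(1<p<\infty),
\]
and $1<N_{\nu,p}<\infty$ for every $1\le p<\infty$.
\end{teo}

\begin{xrem}
These results are sharp at the exponential scale only. We do not claim that the powers of $n$ are optimal, and the method does not distinguish bounded from polynomial growth. For $p>1$, we prove that the base $(2/\sqrt3)^{1/p}$ is optimal among rotation-invariant measures; the best base among log-concave ones is left open.
\end{xrem}

\section{Notation and a localisation lemma}

We write $|x|$ for the Euclidean norm, $|E|$ for Lebesgue measure, and $tB$ for the ball concentric with $B$ whose radius is $t$ times as large. All functions $f$ may be taken nonnegative. Since $A_rf(x)$ is right-continuous in $r$, rational radii suffice in the definition of $M_\mu$. By monotone convergence, when we estimate a level set we may assume that it is bounded and that only finitely many radii occur.

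H\"older's inequality gives $(M_\mu f)^p\le M_\mu(f^p)$, whence
\begin{equation}\label{holder}
c_{\mu,p}\le c_{\mu,1}^{1/p}.
\end{equation}
Splitting $f$ at height $\lambda/2$ and integrating in $\lambda$ gives the Marcinkiewicz estimate
\begin{equation}\label{marc}
C_{\mu,p}^p\le 2^p\,\frac p{p-t}\,c_{\mu,t}^t,\qquad 1\le t<p<\infty.
\end{equation}
So only the case $p=1$ of Theorem \ref{main} needs a proof.

By a volume count, a ball of radius $r$ can be partitioned into at most $5^n$ Borel sets of diameter at most $r$. Each of them contributes at most $1$ to the following integral, so that
\begin{equation}\label{five}
\int_{B(y,r)}\frac{d\mu(x)}{\mu(B(x,r))}\le5^n.
\end{equation}
In particular $a_{\mu,1}\le5^n$. Letting $r\to0$, with $f$ continuous and compactly supported, we also see that $a_{\mu,p}\ge1$.

The next lemma combines estimates for widely separated radii. Its proof uses the random selection of balls introduced by E. Lindenstrauss \cite{L} and adapted to localisation by Naor and Tao \cite{NT}.

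\begin{lema}\label{local}
Let $E$ be the union of disjoint bounded Borel sets $E_1,\dots,E_m\subset\supp\mu$. To each $x\in E$ assign a ball $B_x$ centred at $x$, whose radius is a Borel function of $x$ with finitely many values. Fix $\varepsilon\ge0$ and put $B_x^*=(1+\varepsilon)B_x$. Let $1\le p<\infty$ and $K,L,A\ge1$, and assume the following.
\begin{enumerate}
\item[(i)] $\mu(B_x^*)\le K\mu(B_x)$ for $x\in E$.
\item[(ii)] If $x_i\in E_{k_i}$ with $k_1<\dots<k_l$, if $x_j\notin B_{x_i}^*$ for $i<j$, and if the balls $B_{x_i}$ have a common point, then $l\le L$.
\item[(iii)] Each operator $T_kf(x)=\chi_{E_k}(x)\,\mu(B_x)^{-1}\int_{B_x}f\,d\mu$ has norm at most $A$ on $L^p(\mu)$.
\end{enumerate}
If $f\ge0$ and $T_kf>\lambda$ on $E_k$ for every $k$, then
\[
\mu(E)\le4KL\Big(\frac{4A}\lambda\Big)^p\int f^p\,d\mu.
\]
\end{lema}

\begin{proof}
We may take $\lambda=2$. After replacing $f$ by $f\chi_{\{f>1\}}$, we have $f\le f^p$, and $T_kf>1$ on $E_k$.

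Let $\Pi_1,\dots,\Pi_m$ be independent Poisson processes, where $\Pi_k$ has intensity $\chi_{E_k}(x)\,d\mu(x)/\mu(B_x)$. These intensities are finite by (\ref{five}). Define recursively
\[
F_k=E_k\setminus\bigcup_{j<k}\ \bigcup_{x\in\Pi_j\cap F_j}B_x^*.
\]
The set $F_k$ depends only on $\Pi_1,\dots,\Pi_{k-1}$. By (i), the conditional expectation of $\sum_{x\in\Pi_k\cap F_k}\mu(B_x^*)$ given these processes is at most $K\mu(F_k)$. Since $E$ is covered by the sets $F_k$ and the balls $B_x^*$ with $x\in\Pi_k\cap F_k$,
\begin{equation}\label{loc1}
\mu(E)\le(1+K)\sum_k\E\,\mu(F_k).
\end{equation}

Given $\Pi_1,\dots,\Pi_{k-1}$, the number of $x\in\Pi_k\cap F_k$ for which $B_x$ contains a fixed point $y$ is a Poisson variable with mean
\[
g_k(y)=\int_{F_k}\frac{\chi_{B_x}(y)}{\mu(B_x)}\,d\mu(x).
\]
By (ii), this number is nonzero for at most $L$ values of $k$. Therefore
\begin{equation}\label{loc2}
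\sum_k\E\min(g_k(y),1)\le2\sum_k\E\big(1-e^{-g_k(y)}\big)\le2L.
\end{equation}

Finally, write $f=f'+f''$ with $f'=f\chi_{\{g_k\le1\}}$. At each point of $F_k$, one of $T_kf'$ and $T_kf''$ exceeds $1/2$. As $\int_{F_k}T_kf'\,d\mu=\int f'g_k\,d\mu$, Chebyshev's inequality and (iii) give
\[
\mu(F_k)\le2\int f'g_k\,d\mu+(2A)^p\int(f'')^p\,d\mu\le(2A)^p\int f^p\min(g_k,1)\,d\mu.
\]
Insert this in (\ref{loc1}) and use (\ref{loc2}).
\end{proof}

In both applications of the lemma, the radii are sorted by means of the numbers
\begin{equation}\label{grid}
\rho=1+\frac1n,\qquad J=\min\{j\in\mathbb N:\rho^{\,j-1}\ge2n\}\le Cn\log n.
\end{equation}

\section{Log-concave measures}

In this section $d\mu=e^{-V}\chi_\Omega\,dx$ is log-concave and the norm is arbitrary. We put $V=+\infty$ outside $\Omega$. Such a measure need not be doubling, and we measure the failure of doubling by
\[
\Delta(x,r)=V(x)-\inf_{B(x,r)}V,\qquad x\in\Omega.
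\]
This is finite and nonnegative, and it is continuous in $x$, being a difference of finite convex functions.

\begin{lema}\label{growth}
For $x\in\Omega$, $r>0$ and $t\ge1$,
\begin{equation}\label{dil}
\Delta(x,tr)\le t\Delta(x,r),\qquad \mu(B(x,tr))\le t^ne^{(t-1)\Delta(x,r)}\mu(B(x,r)).
\end{equation}
For every ball $D$ meeting $\Omega$ and every $h>0$,
\begin{equation}\label{tail}
\mu\big(\{x\in D:V(x)\ge\inf_DV+h\}\big)\le2^ne^{-h/2}\mu(D).
\end{equation}
\end{lema}

\begin{proof}
Suppose that $\|z\|\le r$ and $x+tz\in\Omega$. Then $x+z\in\Omega$, and convexity gives
\[
V(x+tz)\ge V(x+z)-(t-1)\big(V(x)-V(x+z)\big)\ge V(x+z)-(t-1)\Delta(x,r).
\]
Both inequalities in (\ref{dil}) follow, the second by integration in $z$.

Let $S$ be the part in $\Omega$ of the set in (\ref{tail}), and let $z\in D\cap\Omega$. The map $x\mapsto(x+z)/2$ sends $S$ into $D$. Hence
\[
\mu(D)\ge2^{-n}\int_Se^{-V((x+z)/2)}\,dx\ge2^{-n}\int_Se^{(V(x)-V(z))/2}\,d\mu(x).
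\]
Now let $V(z)$ tend to $\inf_DV$.
\end{proof}

By (\ref{dil}), a ball with $\Delta\le Cn$ can be dilated by the factor $1+1/n$ at a bounded cost. The remaining balls turn out to be harmless. Let $M^\sharp f(x)$ be the supremum of $A_rf(x)$ over the rational $r$ with $\Delta(x,r)>32n$, or $0$ if there is no such $r$. The next lemma is proved at the end of the section.

\begin{lema}\label{steep}
For $f\ge0$ and $\lambda>0$ we have $\lambda\,\mu(\{M^\sharp f>\lambda\})\le\int f\,d\mu$.
\end{lema}

Define the restricted averages
\[
\widetilde A_rf=\chi_{G_r}A_rf,\qquad G_r=\{x\in\Omega:\Delta(x,r)\le64n\}.
\]
We shall prove Theorem \ref{ss} in the following stronger form.

\begin{prop}\label{restricted}
Let $1\le p<\infty$ and $A\ge1$. If every $\widetilde A_r$ has norm at most $A$ on $L^p(\mu)$, then $c_{\mu,p}\le C(n\log n)^{1/p}A$.
\end{prop}

\begin{proof}[Proof that Proposition \ref{restricted} implies Theorem \ref{ss}]
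The weak type estimate is the case $A=a_{\mu,p}$, and $a_{\mu,p}\le C_{\mu,p}$ is clear. For $p>1$, define $t\in(1,p)$ by
\[
\frac1t=\Big(1-\frac1n\Big)\frac1p+\frac1n.
\]
The Riesz--Thorin theorem and (\ref{five}) give $a_{\mu,t}\le5a_{\mu,p}$. Also $p/(p-t)=np'/t\le np'$. By (\ref{marc}),
\[
C_{\mu,p}^p\le2^p\,np'\,(n\log n)\,(Ca_{\mu,p})^t,
\]
and the strong type estimate follows because $t<p$ and $a_{\mu,p}\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{restricted}]
Lemma \ref{steep}, applied to $f^p$, shows that
\[
\mu(\{M^\sharp f>\lambda\})\le\lambda^{-p}\int f^p\,d\mu.
\]
Suppose then that $x\in\Omega$ and $M_\mu f(x)>\lambda\ge M^\sharp f(x)$. There is a radius $s$ with $A_sf(x)>\lambda$ and $\Delta(x,s)\le32n$. Choose $r=\rho^{\,i}$, $i\in\mathbb Z$, with $s\le r<\rho s$. By (\ref{dil}), we have $x\in G_r$ and $\mu(B(x,r))\le e^{33}\mu(B(x,s))$. Thus
\[
\widetilde A_rf(x)>\lambda':=e^{-33}\lambda.
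\]

Split the exponents $i$ into residue classes modulo $J$, with $J$ from (\ref{grid}). Take finitely many radii $r_1>\dots>r_m$ from one class, so that $r_{k+1}\le r_k/(2n)$. Let $E_k$ consist of the points of a fixed bounded set for which $k$ is the first index with $\widetilde A_{r_k}f>\lambda'$, and let $B_x=B(x,r_k)$ for $x\in E_k$.

We apply Lemma \ref{local} with $\varepsilon=1/n$. Since $E_k\subset G_{r_k}$, condition (iii) holds by hypothesis, and (i) holds with $K=e^{65}$ by (\ref{dil}). If $x\in E_j$, $x'\in E_k$, $j<k$ and $x'\notin B_x^*$, then $\|x-x'\|>r_j+r_k$, so $B_x$ and $B_{x'}$ are disjoint. Hence (ii) holds with $L=1$. Adding the estimates for the $J$ classes, we obtain
\[
\mu(\{M_\mu f>\lambda\})\le\Big(1+4e^{65}J\,(4e^{33}A)^p\Big)\lambda^{-p}\int f^p\,d\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{steep}]
For $m\ge0$ put $h=32n\,2^m$. Let $E$ be the set of $x\in\Omega$ admitting a ball $B_x=B(x,r)$ with rational $r$ such that
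\[
h<\Delta(x,r)\le2h,\qquad \lambda\,\mu(B_x)<\int_{B_x}f\,d\mu.
\]
As explained in Section 3, we may assume that $E$ is bounded and that there are finitely many radii.

We select balls $B_i=B(x_i,r_i)$ among the $B_x$. At each step we take one of largest radius among those not contained in any previously chosen $D_i:=\frac98B_i$. For $i<j$ we have $r_j\le r_i$ and $B_j\not\subset D_i$, and therefore
\begin{equation}\label{sep}
\|x_i-x_j\|>r_i/8.
\end{equation}
So the process stops, and then every $B_x$ lies in some $D_i$.

If $B_x\subset D_i$, then $V(x)>\inf_{B_x}V+h\ge\inf_{D_i}V+h$. Using first (\ref{tail}) and then (\ref{dil}), we get
\[
\mu(E)\le2^ne^{-h/2}\sum_i\mu(D_i)\le\Big(\frac94\Big)^ne^{-h/4}\sum_i\mu(B_i).
\]

To bound the overlap of the $B_i$, consider those containing a given point $y$, and let $R$ be the radius of the first of them. The others have radius greater than $R/16$, for otherwise they would lie in the dilate of the first by $9/8$. By (\ref{sep}), the centres of all these balls are more than $R/128$ apart, and they belong to $B(y,R)$. Comparing volumes, we see that there are at most $257^n$ of them. Since $257\cdot9/4<e^7$,
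\[
\lambda\,\mu(E)\le e^{7n-8n2^m}\int f\,d\mu\le e^{-2^m}\int f\,d\mu.
\]
The sum of $e^{-2^m}$ over $m\ge0$ is less than $1$.
\end{proof}

\section{Gaussian averages and product measures}

For log-concave $\mu$, Theorem \ref{main} follows at once from Proposition \ref{comparison}, with $q=2$, and Theorem \ref{gauss}. We prove these two results here, and then Theorem \ref{product}.

\begin{proof}[Proof of Proposition \ref{comparison}]
The kernel $e^{-\beta\|x-y\|^q}$ is a positive superposition of characteristic functions of balls centred at $x$. Hence $P_\beta f\le M_\mu f$, and $N_{\mu,p}\le C_{\mu,p}$.

For the other inequality, we claim that
\begin{equation}\label{pointwise}
\widetilde A_rf\le Cn\max_{j\in\mathbb N,\ 1\le j\le67n}P_{j/r^q}f,\qquad f\ge0.
\end{equation}
This bounds the norm of $\widetilde A_r$ on $L^p(\mu)$ by $Cn^2N_{\mu,p}$, and Proposition \ref{restricted} finishes the proof.

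By dilation, it is enough to prove (\ref{pointwise}) for $r=1$. Fix $x\in G_1$ and let $\varphi(s)=\mu(B(x,s^{1/q}))$. By Pr\'ekopa's theorem \cite{Prekopa}, integrating a log-concave function in some of its variables gives a log-concave function of the others. Thus $R\mapsto\log\mu(B(x,R))$ is concave. It is also nondecreasing, so $\log\varphi$ is concave as well.

Let $b\ge0$ be the right derivative of $\log\varphi$ at $1$. By (\ref{dil}), $\varphi(s)\le e^{65n(s-1)}\varphi(1)$ for $s\ge1$, so $b\le65n$. Concavity gives $\varphi(s)\le\varphi(1)e^{b(s-1)}$ for all $s>0$. Take $j=\lfloor b\rfloor+2$, so that $1<j-b\le2$ and $j\le67n$. Then
\[
\int e^{-j\|x-y\|^q}d\mu(y)=j\int_0^\infty e^{-js}\varphi(s)\,ds\le j\,e^{-b}\varphi(1).
\]
Consequently
\[
A_1f(x)\le\frac{e^j}{\varphi(1)}\int e^{-j\|x-y\|^q}f(y)\,d\mu(y)\le j\,e^{j-b}P_jf(x)\le67e^2n\,P_jf(x).\qedhere
\]
\end{proof}

The proof of Theorem \ref{gauss} uses entropy. We write $H$ for Shannon entropy, $h$ for differential entropy and $I$ for mutual information, all with natural logarithms. We need only the chain rule, the fact that conditioning does not increase entropy, and the bound
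\begin{equation}\label{maxent}
h(W)\le\frac n2\log\Big(\frac{2\pi e}n\,\E|W|^2\Big)
\end{equation}
for a random vector $W$ in $\real^n$, with equality for centred Gaussians whose covariance is a multiple of the identity; see \cite[Chapters 2 and 8]{CT}.

\begin{lema}\label{coupling}
Every finitely supported probability measure on $\real^n$ is the common law of two random vectors $X,X'$ such that
\[
\E|X-X'|^2\le\E|X|^2,\qquad I(X;X')\le n\log\frac2{\sqrt3}.
\]
\end{lema}

\begin{proof}[Proof that Lemma \ref{coupling} implies Theorem \ref{gauss}]
By dilation we take $\beta=1/2$. Put $k(x)=e^{-|x|^2/2}$. By Fubini's theorem, the norm of $P_{1/2}$ on $L^1(\mu)$ is the $\mu$-essential supremum in $y$ of
\[
\int\frac{k(x-y)}{k*\mu(x)}\,d\mu(x).
\]
Since $\mu$ may be translated, it suffices to prove that
\begin{equation}\label{S}
S(\mu):=\int\frac{k(x)}{k*\mu(x)}\,d\mu(x)\le\Big(\frac2{\sqrt3}\Big)^n.
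\end{equation}

The integral over a compact ball $D$ of positive measure is at most $S(\mu|_D)$, so we may assume that $\mu$ is supported in $D$. Then $\mu$ is a weak limit of finitely supported measures $\mu_j$ on $D$. The functions $k*\mu_j$ converge uniformly on $D$ to the positive function $k*\mu$, so $S(\mu_j)\to S(\mu)$. We may therefore assume that $\mu$ has finite support, with masses $w(x)>0$.

On this support, define the probability
\[
\pi(x)=\frac{k(x)\,w(x)}{S(\mu)\ k*\mu(x)},
\]
and let $X,X'$ be given by Lemma \ref{coupling} for $\pi$. Taking logarithms in this definition and averaging, we find
\[
\log S(\mu)=H(X)-\tfrac12\E|X|^2+\E\log w(X)-\E\log(k*\mu)(X).
\]
Let $\pi_x$ be the conditional law of $X'$ given $X=x$. By Jensen's inequality,
\[
\log(k*\mu)(x)\ge\sum_{z:\,\pi_x(z)>0}\pi_x(z)\log\frac{k(x-z)\,w(z)}{\pi_x(z)},
\]
and hence
\[
\E\log(k*\mu)(X)\ge-\tfrac12\E|X-X'|^2+\E\log w(X')+H(X'\mid X).
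\]
As $X$ and $X'$ have the same law, the terms containing $w$ cancel, and $H(X)-H(X'\mid X)=I(X;X')$. We are left with
\[
\log S(\mu)\le I(X;X')+\tfrac12\big(\E|X-X'|^2-\E|X|^2\big)\le n\log\frac2{\sqrt3}.
\]
This is (\ref{S}).

If $d\mu=k\,dx$, then $k*\mu(x)=e^{-|x|^2/4}\int e^{-|z|^2}dz$, and $S(\mu)=(4/3)^{n/2}$. The integral above is then continuous in $y$ and $\mu$ has full support, so the norm equals $(2/\sqrt3)^n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coupling}]
Let $X$ have the given law. Centring $X$ does not increase $\E|X|^2$, and the case of a constant $X$ is trivial. After a dilation we may thus assume that $\E X=0$ and $\E|X|^2=n$.

Let $G$ be a standard Gaussian vector independent of $X$, and let $Z=X+\sigma G$ with $\sigma>0$. Given $Z$, draw $X'$ from the conditional law of $X$, independently of $X$. Then $(X',Z)$ has the same law as $(X,Z)$, and
\[
\E|X-X'|^2=2\,\E\big|X-\E[X\mid Z]\big|^2.
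\]
By Bayes' formula and dominated convergence, this quantity is continuous in $\sigma$, tends to $0$ as $\sigma\to0$, and tends to $2n$ as $\sigma\to\infty$. We fix $\sigma$ so that it equals $n$. This gives the first assertion, and also
\[
\E\langle X,X'\rangle=\frac n2,\qquad \E\langle Z,X\rangle=\E\langle Z,X'\rangle=n,\qquad \E|Z|^2=n(1+\sigma^2).
\]
It follows that $W=Z-\frac23(X+X')$ satisfies
\[
\E|W|^2=n(1+\sigma^2)-\frac83\,n+\frac49\cdot3n=n\Big(\sigma^2-\frac13\Big).
\]

Since $X$ and $X'$ are independent given $Z$, the chain rule gives
\begin{align*}
I(X;X')&=I(X;Z)+I(X';Z)-I\big((X,X');Z\big)\\
&=h(Z)-2h(\sigma G)+h(Z\mid X,X').
\end{align*}
All terms are finite, because $(X,X')$ takes finitely many values. Moreover, $h(Z\mid X,X')=h(W\mid X,X')\le h(W)$. Applying (\ref{maxent}) to $Z$ and $W$, and writing $u=\sigma^{-2}$, we conclude that
\[
I(X;X')\le\frac n2\log\Big[(1+u)\Big(1-\frac u3\Big)\Big]=\frac n2\log\frac{4-(1-u)^2}3\le\frac n2\log\frac43.\qedhere
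\]
\end{proof}

\begin{xrem}
Resampling the input of a Gaussian channel is a standard device in information theory. Minimising $I(X;X')$ when both marginals and the distortion are prescribed is known there as distribution-preserving rate distortion; see \cite{LKK}, where the Gaussian source is treated. We make no claim of priority for Lemma \ref{coupling} as a statement in that theory.
\end{xrem}

\begin{proof}[Proof of Theorem \ref{product}]
The operator $P_\beta$ for $\mu_n$ is the $n$-th tensor power of the one for $\nu$. Fubini's theorem and product test functions show that $N_{\mu_n,p}=N_{\nu,p}^n$. Also $N_{\nu,p}\ge1$, since $P_\beta1=1$. Proposition \ref{comparison} therefore gives
\begin{equation}\label{two}
\limsup_{n\to\infty}c_{\mu_n,p}^{1/n}\le N_{\nu,p}\quad(p\ge1),\qquad C_{\mu_n,p}^{1/n}\ge N_{\nu,p}\quad(p>1).
\end{equation}

Let $t>p\ge1$. By (\ref{marc}), with the roles of $p$ and $t$ exchanged, and (\ref{two}),
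\[
\liminf_{n\to\infty}c_{\mu_n,p}^{1/n}\ge N_{\nu,t}^{t/p}\ge N_{\nu,t}.
\]
For fixed $\beta$ and bounded $f\neq0$, the quotient $\|P_\beta f\|_{L^t(\nu)}/\|f\|_{L^t(\nu)}$ is continuous in $t$. Hence $\liminf_{t\downarrow p}N_{\nu,t}\ge N_{\nu,p}$, and the first limit in the theorem follows. It is finite by the Besicovitch theorem.

Next let $1<t<p$. Now (\ref{marc}) and (\ref{two}) give $\limsup C_{\mu_n,p}^{1/n}\le N_{\nu,t}^{t/p}$. By the Riesz--Thorin theorem, $\log N_{\nu,t}$ is a finite convex function of $1/t\in(0,1)$, and so it is continuous. Letting $t\uparrow p$ proves the second limit.

It remains to see that $N_{\nu,p}>1$. Put $k(x)=e^{-|x|^q}$ and $g=k*\nu$, a bounded positive $C^1$ function. It is not constant on the interval $\supp\nu$. Indeed, it tends to $0$ at infinity, and if that interval is bounded, then $g'<0$ at its right endpoint. Symmetrising in $x$ and $y$, we get
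\[
\int(P_1g-g)\,d\nu=\frac12\iint k(x-y)\,\frac{(g(x)-g(y))^2}{g(x)g(y)}\,d\nu(x)\,d\nu(y)>0.
\]
For $f=1+\varepsilon g$ and small $\varepsilon>0$, it follows that
\[
\int(P_1f)^p\,d\nu-\int f^p\,d\nu=p\,\varepsilon\int(P_1g-g)\,d\nu+O(\varepsilon^2)>0.\qedhere
\]
\end{proof}

\section{Rotation-invariant measures}

In this section the balls are Euclidean. For a general rotation-invariant measure there is no control of the dilates of a ball, so Lemma \ref{local} must be used with $\varepsilon=0$. Its hypotheses (ii) and (iii) are supplied by the next two lemmas.

\begin{lema}\label{chain}
Suppose that the balls $B(x_i,s_i)$, $1\le i\le l$, have a common point, and that $s_j\le s_i/(2n)$ and $x_j\notin B(x_i,s_i)$ for $i<j$. Then $l\le4n$.
\end{lema}

\begin{lema}\label{shell}
If $\mu$ is rotation invariant and $n\ge10$, then for all $y\in\real^n$ and $r>0$,
\[
\int_{B(y,\rho r)}\frac{d\mu(x)}{\mu(B(x,r))}\le Cn^{5/2}\Big(\frac2{\sqrt3}\Big)^n.
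\]
\end{lema}

\begin{proof}[Proof of Theorem \ref{main} for rotation-invariant measures]
The Besicovitch theorem covers $n<10$. For $n\ge10$, divide the radii into the blocks $[\rho^{\,i},\rho^{\,i+1})$, and the blocks into $J$ classes according to the residue of $i$ modulo $J$. Two radii in different blocks of the same class have ratio at least $2n$.

Take finitely many radii from one class, and number their blocks in decreasing order of size. Let $E_k$ consist of the points of a fixed bounded subset of $\supp\mu$ for which the $k$-th block is the first one containing a chosen radius $s$ with $A_sf(x)>\lambda$. Let $B_x$ be the ball with the largest such radius.

We apply Lemma \ref{local} with $p=1$, $\varepsilon=0$ and $K=1$. Lemma \ref{chain} allows $L=4n$. If the $k$-th block is $[r,\rho r)$, the kernel of $T_k$ is at most $\chi_{B(y,\rho r)}(x)/\mu(B(x,r))$, so Lemma \ref{shell} allows $A=Cn^{5/2}(2/\sqrt3)^n$. Summing over the classes,
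\[
c_{\mu,1}\le CJ\,n^{7/2}\Big(\frac2{\sqrt3}\Big)^n\le Cn^5\Big(\frac2{\sqrt3}\Big)^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{chain}]
Assume that $l\ge2$ and that the common point is $0$. For $i<j$ we have $|x_i-x_j|>s_i\ge|x_i|$. Therefore
\[
2\langle x_i,x_j\rangle<|x_j|^2,\qquad |x_i|>s_i-s_j\ge s_i/2.
\]
In particular no $x_i$ vanishes, and the Gram matrix $(g_{ij})$ of the unit vectors $x_i/|x_i|$ satisfies $g_{ij}<|x_j|/(2|x_i|)\le\eta:=1/(2n)$ for $i<j$. The products $(1+g_{ij})(g_{ij}-\eta)$ are thus nonpositive off the diagonal, and at most $2$ on it.

The Gram matrix is positive semidefinite, with trace $l$ and rank at most $n$. So $\sum g_{ij}\ge0$ and $\sum g_{ij}^2\ge l^2/n$. Hence
\[
2l\ge\sum_{i,j}(1+g_{ij})(g_{ij}-\eta)\ge\frac{l^2}n-\eta l^2=\frac{l^2}{2n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{shell}]
After a dilation and a rotation, $r=1$ and $y$ lies on the first coordinate axis. Write $x=y+(t,z)$ with $t\in\real$ and $z\in\real^{n-1}$. Partition the $(t,|z|)$ half-plane into squares of side $1/n$. This splits $B(y,\rho)$ into at most $Cn^2$ sets $Q$. Each of them, and the measure $\mu$, is invariant under the group $O(n-1)$ acting on $z$.

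Let $x,x'\in Q$, and suppose that $\langle z,z'\rangle\ge(\frac12+\frac2n)|z||z'|$. Then
\begin{align*}
|x-x'|^2&=(t-t')^2+(|z|-|z'|)^2+2\big(|z||z'|-\langle z,z'\rangle\big)\\
&\le\frac2{n^2}+\Big(1+\frac1n\Big)^2\Big(1-\frac4n\Big)\le1.
\end{align*}
Thus $B(x,1)$ contains at least a proportion $\omega$ of each $O(n-1)$-orbit in $Q$, where $\omega$ is the normalised area of a cap in $S^{n-2}$ whose angular radius $\theta$ satisfies $\cos\theta=\frac12+\frac2n$. Projecting the cap onto its base, and using $\sin^2\theta\ge\frac34(1-\frac4n)$, we get
\[
\omega\ge c\,n^{-1/2}\sin^{n-2}\theta\ge c\,n^{-1/2}\Big(\frac{\sqrt3}2\Big)^n.
\]
By invariance, $\mu(B(x,1))\ge\omega\,\mu(Q)$ for $x\in Q$. So each $Q$ contributes at most $1/\omega$ to the integral.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $B=B(0,1)$, $D=B(0,1/n)$, $f=\chi_D$ and $m=(\sqrt3/2)^n|B|$. For $x\in B$, the ball $B_x=B(x,|x|+1/n)$ contains $D$. It is contained in $B(v,1+1/n)$, where $v$ is a unit vector with $x=|x|v$. For $y\in B_x\cap B$ we thus have
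\[
\Big|y-\frac v2\Big|^2=\frac{|y|^2+|y-v|^2}2-\frac14\le\frac34\Big(1+\frac2n\Big),
\]
and so $|B_x\cap B|\le em$.

If $\mu$ is Lebesgue measure on $B$, it follows that $M_\mu f\ge|D|/(em)$ on $B$. Hence $c_{\mu,1}\ge|B|/(em)$, which is the first assertion.

For the second, let $d\mu=(\chi_B+m|D|^{-1}\chi_D)\,dx$. Then $m\le\mu(D)\le2m$ and $\mu(B_x)\le(1+e)m$, so that $M_\mu f>1/4$ on $B$. Therefore
\[
c_{\mu,p}\ge\frac14\Big(\frac{|B|}{2m}\Big)^{1/p}\ge\frac18\Big(\frac2{\sqrt3}\Big)^{n/p}.\qedhere
\]
\end{proof}

\end{document}
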